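\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbf X^n}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\lel}{\preccurlyeq}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Mixtures of Gaussians over H\"older balls with arbitrary tails]{Minimax posterior concentration for mixtures of Gaussians over H\"older balls with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

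\begin{abstract}
We determine the posterior concentration rate of a Dirichlet process location-scale mixture of isotropic Gaussians over the whole H\"older ball of densities on $\R^d$, in $L^r$ for $1\le r\le2$, under a moment assumption of arbitrarily small order. The density may vanish, and nothing is assumed about its logarithm. With a log-normal base measure for the scales, the posterior adapts to the minimax rate, up to logarithms, for every smoothness and every tail when $d\le3$, and for smoothness up to $2+1/r$ in every dimension. In the remaining cases we find the exact exponent, which can be smaller than the minimax one. We also prove lower bounds showing that location mixtures lose a power of $n$, so that the conjectured advantage of location-scale mixtures under heavy tails is real. The minimax rates in question are faster than the minimax Hellinger rate, so they cannot be deduced from Hellinger concentration. We derive them from a local concentration inequality, valid for all bounded densities. A data dependent base measure removes the moment assumption.
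\end{abstract}

\maketitle

\section{Introduction}

Dirichlet process mixtures of Gaussians \citep{Ferguson,Lo,EW} are the default priors of Bayesian density estimation. Let $\varphi_\sigma$ be the density of $N(0,\sigma^2I_d)$. In a location mixture all the components have the same scale,
\begin{equation}\label{eq:loc}
f(x)=\int\varphi_\sigma(x-\mu)\,dP(\mu),
\end{equation}
and in a location-scale mixture each has its own,
\begin{equation}\label{eq:locscale}
f(x)=\int\varphi_\sigma(x-\mu)\,dP(\mu,\sigma).
\end{equation}

Given $n$ observations from a $\beta$-smooth density $f_0$, the posterior under \eqref{eq:loc} is known to concentrate at the rate $n^{-\beta/(2\beta+d)}$, up to logarithms \citep{GvdV,KRV,STG}. These results carry two restrictions. The tails of $f_0$ must be exponentially light, and the smoothness must hold for $\log f_0$, or come with moment conditions on the ratios $D^kf_0/f_0$. \citet{BR} weaken the first restriction for Gamma kernels, but keep the second. Frequentist theory needs neither. Minimax and adaptive rates over ordinary H\"older balls on the whole space were found by \citet{JL} and \citet{GL}, and they change when the tails become heavy.

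\citet{CDB} obtained a slower upper bound for \eqref{eq:locscale}. They suggested that these priors might be more robust to tails in return, and asked whether they adapt to the minimax rates of heavy tailed classes, pointing to those of \citet{GL}. \citet{NR} took up the question. In order to work with an ordinary H\"older ball they moved to a regression model, where their upper bounds favoured location mixtures over location-scale mixtures. Having no lower bounds, they left the comparison undecided. They also introduced hybrid priors, variants of which are used by \citet{BRR} for data near a manifold.

We answer the question in the density model, where it was asked. We observe $\X=(X_1,\dots,X_n)$, independent with a density $f_0$ in
\[
\cH(\beta,p,M):=\Big\{f\ge0:\ \int f=1,\ \|f\|_{\mathtt C^\beta}\le M,\ \int|x|^pf(x)\,dx\le M\Big\},
\]
where $\beta>0$, $p\ge0$ and $M\geq1$. The loss is the $L^r$ norm, $1\le r\le2$. With $\tau:=d/(p+d)$, put
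\begin{gather*}
\nu_*:=\frac{\beta}{2\beta+d}\wedge\frac{\beta(1-\tau/r)}{\beta+d},\qquad
\nu:=\nu_*\wedge\frac{2+1/r}{d+2},\\
\nu_{\rm loc}:=\frac{\beta}{2\beta+2d}\wedge\frac{\beta}{2\beta+d+2\beta d/p}.
\end{gather*}
The minimax rate is $n^{-\nu_*}$, up to logarithms. For $p>0$ we show that a single location-scale prior, not depending on $\beta$, $p$, $r$ or $n$, has worst case exponent exactly $\nu$. One has $\nu=\nu_*$ whenever $d\le2+2/r$ or $\beta\le2+1/r$. Location mixtures have exponent at most $\nu_{\rm loc}$. Table~\ref{tab:summary} summarizes the results.

\begin{table}[!htb]
\centering
\caption{Exponents of the worst case rate over $\cH(\beta,p,M)$, ignoring powers of $\log n$.}
\label{tab:summary}
\begin{tabular}{l|c|c|c}
\toprule
&General case&\multicolumn{2}{c}{$d=1$, $r=2$}\\
&&$p\to0$&$p\to\infty$\\
\midrule
Minimax&$\nu_*$&$\beta/(2\beta+2)$&$\beta/(2\beta+1)$\\
Location-scale (exactly)&$\nu$&$\beta/(2\beta+2)$&$\beta/(2\beta+1)$\\
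Location (at most)&$\nu_{\rm loc}$&$0$&$\beta/(2\beta+2)$\\
\bottomrule
\end{tabular}
\end{table}

A better approximation scheme would not be enough to prove this. The prior mass and testing method of \citet{GGV} gives a Hellinger rate. On a H\"older ball the minimax Hellinger rate is at best $n^{-\beta/(2\beta+2d)}$, even for compactly supported densities \citep{Birge}, because of the regions where $f_0$ is small. One has to show that the posterior does not carry the cost of these regions over to the rest of the space. Posterior rates beyond the Hellinger distance are studied by \citet{GN}, \citet{Castillo14} and \citet{HRS}, and local rates in regression by \citet{RR}. These works do not cover the present problem.

Our main tool is Theorem~\ref{thm:local}, which bounds the posterior error on a small cube in terms of $f_0$ near that cube only. It plays the role of the pointwise oracle inequality of \citet{GL}. It rests on a property that location mixtures lack: one can overwrite a location-scale mixture on a cube, and leave it essentially unchanged elsewhere, using few new components.

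Section~\ref{sec:main} describes the priors and states the results. The local inequality is proved in Section~\ref{sec:proofs}, the upper bound in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The appendices contain the proofs of the lemmas of Section~\ref{sec:proofs}.

\subsection{Notations}

We write $F$ and $F_0$ for the measures with densities $f$ and $f_0$, $F_n$ for the empirical measure, and $P_0^n$ for probability and expectation under $f_0$. A statement about the data and a posterior draw holds \emph{with high probability} if its probability tends to one, uniformly over the densities $f_0$ considered.

On $\R^d$, $|x|$ is the maximum norm and $\dist$ the associated distance. Cubes and boxes have sides parallel to the axes. A cube $J$ has side $\ell_J$ and volume $|J|$, and $cJ$ is the closed concentric cube of side $c\ell_J$. If $m$ is the largest integer smaller than $\beta$, then $\|f\|_{\mathtt C^\beta}$ is the largest supremum norm of the derivatives of order at most $m$, plus the largest $(\beta-m)$-H\"older constant of those of order $m$.

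Throughout, $L:=\log n$ and $n$ is large. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters of the prior and of the statement being proved. We write $x\lel y$ if $x\lesssim L^\kappa y$ with $\kappa$ depending only on $d$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$, uniformly; an example is $n^Ce^{-cL^2}$. For functions, $u\approx v$ means that $\|u-v\|_1+\|u-v\|_\infty$ is negligible.

We often use the equivalence of norms on polynomials $q$ of bounded degree. It gives $\ell_J^{j}\sup_{CJ}|D^kq|\lesssim\sup_J|q|\lesssim|J|^{-1}\int_J|q|$ for derivatives of order $j$. It follows that $|q|\ge\frac12\sup_J|q|$ on a fixed fraction of $J$.

\section{Posterior convergence rates for Dirichlet process mixtures}\label{sec:main}

\subsection{Family of priors}

Fix $\alpha>0$ and a distribution $G_\mu$ on $\R^d$ whose density $g$ satisfies, for some $b_1>0$,
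\begin{equation}\label{eq:g}
b_1^{-1}(1+|y|)^{-b_1}\le g(y)\le b_1,\qquad y\in\R^d.
\end{equation}
Student distributions are examples.

\subsubsection{Location mixtures of Gaussians}\label{sec:priorloc}

The location prior is the law of \eqref{eq:loc} when $P\sim\mathrm{DP}(\alpha G_\mu)$ and $\sigma\sim G_\sigma$ are independent. We assume that for some $b_2>0$
\begin{equation}\label{eq:Gsigma}
G_\sigma[s,s(1+t)]\ge b_2^{-1}t^{b_2}\exp(-b_2s^{-d}),\qquad 0<s,t\le1.
\end{equation}
This is the usual prior mass condition behind the rate $n^{-\beta/(2\beta+d)}$. It allows log-normal and inverse-Gaussian distributions.

\subsubsection{Location-scale mixtures of Gaussians}\label{sec:priorls}

The location-scale prior is the law of \eqref{eq:locscale} when $P\sim\mathrm{DP}(\alpha H)$, with $H=G_\mu\times G_\sigma$ and $G_\sigma$ log-normal: $\log\sigma\sim N(u_*,v_*)$ for some $u_*\in\R$ and $v_*>0$.

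\citet{CDB} and \citet{NR} require $G_\sigma(\sigma\le s)$ to be exponentially small in a power of $1/s$. The log-normal distribution does not meet this requirement, and our proof uses the larger mass that it gives to small scales. Our upper bounds say nothing about inverse-Gamma base measures.

\subsection{Posterior concentration rates under the mixture priors}

\begin{theorem}\label{thm:upper}
Let $\Pi$ be the location-scale prior of Section~\ref{sec:priorls}. There is a constant $\kappa$, depending only on $d$, such that for all $\beta>0$, $p>0$, $M\ge1$ and $r\in[1,2]$,
\[
\sup_{f_0\in\cH(\beta,p,M)}P_0^n\,\Pi\big(\|f-f_0\|_r>n^{-\nu}(\log n)^\kappa\mid\X\big)\to0.
\]
\end{theorem}

The next theorem shows that none of the three terms in $\nu$ can be improved, and gives the lower bound for location mixtures.

\begin{theorem}\label{thm:lower}
Let $\beta>0$, $p\ge0$, $r\in[1,2]$, and let $M$ be large enough. There are $c,\kappa>0$ such that the following holds.
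\begin{enumerate}
\item[(i)] For large $n$, every estimator $\hat f$ satisfies
\[
\sup_{f_0\in\cH(\beta,p,M)}P_0^n\big(\|\hat f-f_0\|_r\ge cn^{-\nu_*}\big)\ge c.
\]
\item[(ii)] Let $d\ge2$ and $f_0(x)=x_1^2\varphi_1(x)$, which belongs to $\cH(\beta,p,M)$. For every Dirichlet process mixture \eqref{eq:loc} or \eqref{eq:locscale}, whatever its base measure,
\[
P_0^n\,\Pi\big(\|f-f_0\|_r\le n^{-\frac{2+1/r}{d+2}}(\log n)^{-\kappa}\mid\X\big)\to0.
\]
\item[(iii)] Let $p>0$ and let $\Pi$ be the location prior of Section~\ref{sec:priorloc}. There are densities $f_0=f_{0,n}\in\cH(\beta,p,M)$ such that
\[
P_0^n\,\Pi\big(\|f-f_0\|_r\le n^{-\nu_{\rm loc}}(\log n)^{-\kappa}\mid\X\big)\to0.
\]
\end{enumerate}
\end{theorem}

A uniform posterior rate is also attained by an estimator, namely the centre of a nearly smallest ball of posterior mass $3/4$. Hence (i) applies to posteriors, and $\nu$ is the exact exponent of the location-scale prior.

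Suppose that $\nu=\nu_*$, as is always the case for $d\le3$. In $L^2$ we then have $\nu>\nu_{\rm loc}$ for all $\beta,p>0$. Moreover $\nu_{\rm loc}\to0$ as $p\to0$, while $\nu$ stays above $\beta/(2\beta+2d)$. In $L^1$ we have $\nu>\nu_{\rm loc}$ as soon as $p>d$ or $\beta(p+d)>d^2$. The two terms of $\nu_{\rm loc}$ come from opposite failures of a common scale. A rough region of low density makes $\sigma$ too small for the bulk, and a heavy tail makes it too large.

\subsection{Relaxing the tail assumption: a local inequality and a data dependent prior}

Theorem~\ref{thm:upper} follows from a result which involves neither the tails of $f_0$ nor its global smoothness. In it the density $g$ of $G_\mu$ may depend on the data, and \eqref{eq:g} is replaced by
\begin{equation}\label{eq:gn}
g\le b\ \text{ on }\R^d,\qquad g(y)\ge n^{-b}\ \text{ whenever }\min_i|y-X_i|\le n^3.
\end{equation}

\begin{theorem}\label{thm:local}
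Fix $A,b\ge1$, $\eta\in(0,1)$ and an integer $m\geq0$. Let $f_0$ be a density bounded by $A$, and let $\Pi$ be the location-scale prior, with $g$ satisfying \eqref{eq:gn} with high probability. Let $\mathcal J$ be a nonrandom family of dyadic cubes with sides in $[n^{-2},n^{-\eta}]$. Suppose that for each $J\in\mathcal J$ we are given a number $t_J\in(0,A]$ and a polynomial $q_J$ of degree at most $m$, both nonrandom, such that
\[
t_J\vee f_0\le q_J\le At_J\quad\text{on }3J.
\]
Put $\delta_J:=\sup_{3J}(q_J-f_0)$ and $\gamma_J:=1/(n|J|)$. Then with high probability, simultaneously for all $J\in\mathcal J$,
\begin{equation}\label{eq:local}
\frac1{|J|}\int_J(f-f_0)^2\lel\delta_J^2+t_J\gamma_J+\gamma_J^2,\qquad\sup_Jf\lel t_J+\gamma_J.
\end{equation}
The statement is uniform in $f_0$, $\mathcal J$ and $(t_J,q_J)_{J\in\mathcal J}$.
\end{theorem}

The first bound is the squared bias plus the variance of a local polynomial estimator on $J$, with the variance proportional to the local level $t_J$ of the density.

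For the fixed prior, the moment assumption ensures \eqref{eq:gn}. Following the idea of the covariate dependent prior of \citet{NR}, we can instead enforce \eqref{eq:gn} by construction.

\begin{corollary}\label{cor}
Let $g$ satisfy \eqref{eq:g}, and replace it in the location-scale prior by $y\mapsto n^{-1}\sum_ig(y-X_i)$. Then Theorem~\ref{thm:upper} holds for all $p\ge0$. In particular, for $d\le3$ the posterior attains the minimax $L^2$ rate $n^{-\beta/(2\beta+2d)}$, up to logarithms, over all densities in a H\"older ball.
\end{corollary}

\section{Proofs}\label{sec:proofs}

In this section we prove Theorem~\ref{thm:local}. Given a cube $J$ and a mixture, there are three steps.
\begin{itemize}
\item Replacement: we remove the components that reach $J$, and insert new ones which reproduce $q_J$ on $J$ and the removed components away from $J$.
\item Localization: comparing the two mixtures in Bayes' formula cancels the likelihood of the observations away from $J$.
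\item Tests: what remains involves only the observations near $J$, and is handled by a sieve and entropy argument as in \citet{GGV}.
\end{itemize}

\subsection{Approximation theory}

For $\theta=(\mu,\sigma)\in\Theta:=\R^d\times(0,\infty)$ we call $\varphi_\theta:=\varphi_\sigma(\cdot-\mu)$ a \emph{kernel}. A \emph{combination} of kernels always has nonnegative coefficients. A \emph{lattice kernel of scale $s$} is a kernel $\varphi_{(y,s)}$ with $y\in(s/L)\Z^d$. In the next two lemmas, which are proved in Appendix~\ref{app:kernels}, the scales lie between two fixed powers of $n$.

\begin{lemma}\label{lem:refine}
If $s\le\sigma/2$, then $\varphi_{(\mu,\sigma)}\approx v$ for a combination $v$ of lattice kernels of scale $s$ with centres within $L\sigma$ of $\mu$.
\end{lemma}

\begin{lemma}\label{lem:mult}
If $\sigma\le2s$ and $D\subset\R^d$ is a Borel set, then $(\varphi_s*\Ind_D)\,\varphi_{(\mu,\sigma)}\approx v$ for a combination $v$ of $O(L^{2d})$ kernels of scale $\sigma/5$ with centres within $2L\sigma$ of $\mu$.
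\end{lemma}

We also use the elementary bound
\begin{equation}\label{eq:shift}
\varphi_\theta(x)\le e^{3d/2}\varphi_\theta(y)\qquad\text{if }|x-\mu|\le L\sigma\text{ and }|x-y|\le\sigma/L.
\end{equation}

\subsection{Representation of the posterior}\label{sec:repr}

A posterior draw can be generated as follows \citep{Lo}. First draw a partition of $\{1,\dots,n\}$ into clusters $\mathcal S_k$ of sizes $n_k$, together with parameters $\theta_k=(\mu_k,\sigma_k)$, from the law proportional to
\begin{equation}\label{eq:urn}
\prod_k\Big\{\alpha\,(n_k-1)!\,H(d\theta_k)\prod_{i\in\mathcal S_k}\varphi_{\theta_k}(X_i)\Big\}.
\end{equation}
Given these, $P\sim\mathrm{DP}(\alpha H+\sum_kn_k\delta_{\theta_k})$, which is a normalized Gamma process. So we draw independent Gamma variables $w_k$ with shape $n_k$ and rate $n$, and an independent Gamma process $\Gamma$ with base measure $\alpha H$ and rate $n$, and set
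\begin{equation}\label{eq:repr}
\lambda:=\sum_kw_k\varphi_{\theta_k},\qquad T:=\sum_kw_k+\Gamma(\Theta),\qquad f=\frac1T\Big(\lambda+\int\varphi_\theta\,d\Gamma(\theta)\Big).
\end{equation}
Let $W_k:=\{x:|x-\mu_k|\le L\sigma_k\}$. The following three lemmas are proved in Appendix~\ref{app:post}.

\begin{lemma}\label{lem:regular}
Whatever $g$, the following holds with high probability.
\begin{enumerate}
\item[(a)] $nF_n(W)\lesssim(nF_0(W)+1)L/\log L$ for all boxes $W$.
\item[(b)] $n^{-3}\le w_k\le4Ln_k/n$ for all $k$, $|T-1|\le L/\sqrt n$, and $\int\sigma^{-d}\,d\Gamma\le L/n$.
\item[(c)] If $\sigma_k\le n$, then $W_k$ contains at least half of the observations of cluster $k$.
\item[(d)] If $\sigma_k\le n^{-\eta}$, then $nF_0(W_k)\ge1$. In particular $\sigma_k\ge n^{-2}$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sup}
When \textup{(a)--(d)} hold, every cube $J$ with $\ell_J\le n^{-\eta}$ satisfies
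\[
\sup_J\lambda\lel\frac1{|J|}\int_J\lambda+\sup_{3J}f_0+\frac1n.
\]
\end{lemma}

A \emph{configuration} $\omega$ is a finite multiset of atoms $(w,\theta)$. We write $|\omega|$ for the number of atoms, $\omega+\omega'$ for the union, and $\lambda_\omega:=\sum_{(w,\theta)\in\omega}w\varphi_\theta$. Let $Q$ be the posterior law of the configuration $\{(w_k,\theta_k)\}$. Let $\cR$ be the set of configurations with at most $n$ atoms, total weight at most $2$, all weights at least $n^{-3}$ and all scales at least $n^{-2}$. By Lemma~\ref{lem:regular}, the posterior configuration lies in $\cR$ with high probability.

Define
\[
\rho(dw,d\theta):=\alpha w^{-1}\Ind\{n^{-3}\le w\le4\}\,dw\,H(d\theta),\qquad\Lambda:=\sum_{K\ge0}\frac{\rho^{\otimes K}}{K!}.
\]
The total mass $|\rho|$ is $O(L)$. We view $\Lambda$ as a measure on configurations. It is $e^{|\rho|}$ times the law of a Poisson process, so it factorizes over disjoint subsets of $\Theta$. For $u\ge0$ and $0\le\chi\le1$ put
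\[
\cL_\chi(u):=e^{-n\int\chi u}\prod_{i=1}^nu(X_i)^{\chi(X_i)},\qquad\cL:=\cL_1=\cL_\chi\,\cL_{1-\chi}.
\]

\begin{lemma}\label{lem:poisson}
For every measurable $E\subset\cR$,
\[
Q(E)\le e^{|\rho|}\,\frac{\int_E\cL(\lambda_\omega)\,d\Lambda(\omega)}{\int\cL(\lambda_\omega)\,d\Lambda(\omega)}.
\]
\end{lemma}

\subsection{Construction of the replacement}

Fix $J\in\mathcal J$ and drop the index $J$ from $\ell,t,q,\delta,\gamma$. We surround $J$ by $N$ thin layers. Let
\[
N:=\lceil L^{2d+5}\rceil,\qquad s:=\frac{\ell}{20LN},\qquad U_i:=\{x:\dist(x,J)\le8Lsi\},\quad0\le i\le N,
\]
and
\begin{align*}
\chi_i(x)&:=(\varphi_s*\Ind_{U_i})(x)\,\Ind\{\dist(x,U_i)\le Ls\},\\
\Theta_i&:=\{(\mu,\sigma):\ n^{-2}\le\sigma\le n,\ \dist(\mu,U_i)\le2L(\sigma\vee s)\}.
\end{align*}
The function $\chi_i$ is supported in $2J$, is at least $1/2$ on $J$ if $i\ge1$, and differs from $\varphi_s*\Ind_{U_i}$ by a uniformly negligible amount. The sets $\Theta_i$ increase with $i$.

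Let $\omega_i$ be the part of a configuration $\omega$ with parameters in $\Theta_i$. We say that $\omega_i$ is \emph{light} if at most $L^{-2d-3}|\omega_i|$ of its atoms lie outside $\Theta_{i-1}$. Then
\begin{equation}\label{eq:pigeon}
\text{for every $\omega\in\cR$ there is $i\in\{1,\dots,N\}$ such that $\omega_i$ is light.}
\end{equation}
Indeed, otherwise $1\le|\omega_1|\le(1-L^{-2d-3})^{N-1}|\omega_N|\le ne^{1-L^2}<1$. Choosing a good layer in this way is the slicing device of \citet{DeGiorgi} in the calculus of variations.

\begin{proposition}\label{pro:cut}
Assume that $g\ge n^{-b}$ within distance $n^2$ of $J$. Let $1\le i\le N$, and let $\omega\in\cR$ have all its atoms in $\Theta_i$, with $k$ of them outside $\Theta_{i-1}$. Put $u:=(1-\chi_i)\lambda_\omega+\chi_iq$. There are an integer
\[
K\lesssim L^{2d}\big(k+L(L^2N)^d\big)
\]
and a set $\mathcal B$ of $K$-tuples of atoms with $\rho^{\otimes K}(\mathcal B)\ge e^{-CKL^2}$, such that every $\omega'\in\mathcal B$ satisfies
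\[
\lambda_{\omega'}\ge u\ \text{ on }\R^d,\qquad\int\lambda_{\omega'}\le\int u+\frac4n.
\]
\end{proposition}

\begin{proof}
We first find a combination $v\approx u$ with the stated number of kernels. There are three kinds of terms.

\emph{Atoms with $\sigma\le2s$.} If such an atom lies in $\Theta_{i-1}$, then every point within $L\sigma$ of its centre is at distance at least $2Ls$ from $U_i^c$. Hence $(1-\chi_i)\varphi_\theta\approx0$, and we drop the atom. To the others, of which there are at most $k$, we apply Lemma~\ref{lem:mult} with $D=U_i^c$.

\emph{Atoms with $\sigma>2s$.} Put $s_j:=2^js$ for $j\ge0$. By Lemma~\ref{lem:refine}, replace each of these atoms by lattice kernels of the scale $s_j\in(\sigma/4,\sigma/2]$. Their centres are within $3L\sigma\le12Ls_j$ of $U_i$. Now go through the $O(L)$ levels $j\ge1$ in decreasing order. At level $j$, replace each kernel centred within $2Ls_j$ of $U_i$ by lattice kernels of scale $s_{j-1}$. The new centres are within $6Ls_{j-1}$ of $U_i$. Each pass makes a negligible error, so the total weight stays bounded.

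At the end, every kernel of scale $s_j$ is a lattice kernel centred within $12Ls_j$ of $U_i$. After merging identical kernels, there are therefore $O((L^2N)^d)$ of them for each $j$. Those with $j\ge1$ are centred farther than $2Ls_j$ from $U_i$. They satisfy $(1-\chi_i)\varphi_\theta\approx\varphi_\theta$, and we keep them. To those with $j=0$ we apply Lemma~\ref{lem:mult} with $D=U_i^c$.

\emph{The polynomial.} The polynomial $\tilde q:=\sum_{j\ge0}(-2s^2\Delta)^jq/j!$ satisfies $\varphi_{2s}*\tilde q=q$. Since $t\le q\le At$ on $3J$, we have $|\tilde q-q|\lesssim ts^2/\ell^2$ there, and so $\tilde q\ge0$ on $3J$. Moreover $|\tilde q(y)|\lesssim t(1+\dist(y,J)/\ell)^m$ everywhere, and the support of $\chi_i$ is at distance at least $\ell/2\ge2Ls$ from $(3J)^c$. Hence
\[
\chi_iq\approx\chi_i\int_{3J}\varphi_{2s}(\cdot-y)\,\tilde q(y)\,dy.
\]
By Lemma~\ref{lem:refine}, the integral can be replaced by a combination of $O((L^2N)^d)$ lattice kernels of scale $s$. We apply Lemma~\ref{lem:mult} to each of them with $D=U_i$.

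This gives $v=\sum_{l<K}c_l\varphi_{\theta_l}\approx u$, with $\sum_lc_l\le3$, scales in $[n^{-3},n]$ and centres within $n^2-1$ of $J$. Let $x_J$ be the centre of $J$. Define $\mathcal B$ by the conditions
\begin{gather*}
n^{-3}\le w_l'-c_l\le2n^{-3},\qquad|\theta_l'-\theta_l|\le n^{-5d-5}\qquad(l<K),\\
n^{-1}\le w_K'\le2n^{-1},\qquad|\mu_K'-x_J|\le1,\qquad n^2\le\sigma_K'\le2n^2.
\end{gather*}
The log-normal density is at least $e^{-CL^2}$ on $[n^{-4},2n^2]$, so each factor of $\mathcal B$ has $\rho$-measure at least $e^{-CL^2}$. The bound on $\int\lambda_{\omega'}$ follows from $K\lel n$.

The derivatives of $\varphi_\theta$ in $\theta$ are $O(\sigma^{-d-1})$. Hence the first $K-1$ atoms of $\omega'$ add up to at least $u-Cn^{-2d-2}$. If $|x-x_J|\le n^2$, the last atom contributes at least $cn^{-2d-1}$, and so $\lambda_{\omega'}(x)\ge u(x)$. If $z:=|x-x_J|>n^2$, then $u(x)\le2n^{2d}e^{-z^2/(8n^2)}$. The last atom alone contributes at least $cn^{-2d-1}e^{-dz^2/n^4}$, which is larger.
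\end{proof}

\subsection{Localization of the posterior}

Let $\bar\rho_i$ be the measure $\alpha b\,w^{-1}dw\,d\mu\,G_\sigma(d\sigma)$ on $[n^{-3},4]\times\Theta_i$, and let $\bar\Lambda_i:=\sum_K\bar\rho_i^{\otimes K}/K!$. These measures do not depend on the data. Since $G_\sigma$ has all moments, $|\bar\rho_i|\lesssim L^{d+1}$.

\begin{proposition}\label{pro:local}
There is $a\ge d+2$, depending only on $d$, with the following property. Assume that $g\le b$ on $\R^d$ and $g\ge n^{-b}$ within distance $n^2$ of $J$. Then for $1\le i\le N$ and every measurable set $E$ of light configurations in $\Theta_i$,
\[
Q(\omega\in\cR,\ \omega_i\in E)\le e^{L^a}\int_Ee^{|\omega|/2}\,\frac{\cL_{\chi_i}(\lambda_\omega+1/n)}{\cL_{\chi_i}(q)}\,d\bar\Lambda_i(\omega).
\]
\end{proposition}

\begin{proof}
Write $\chi=\chi_i$, and split $\omega\in\cR$ as $\omega_i+\omega^o$. An atom of $\omega^o$ either has $\sigma>n$ or is centred farther than $L\sigma$ from the support of $\chi$. On this support we thus have $\lambda_{\omega^o}\le1/n$. It follows that
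\begin{equation}\label{eq:inside}
\cL_\chi(\lambda_\omega)\le e\,\cL_\chi(\lambda_{\omega_i}+1/n).
\end{equation}

Fix $\omega_i$, and let $K$ and $\mathcal B$ be given by Proposition~\ref{pro:cut} applied to it. They do not depend on $\omega^o$. For $\omega'\in\mathcal B$,
\[
\lambda_{\omega^o+\omega'}\ge(1-\chi)\lambda_\omega+\chi q\ge\lambda_\omega^{1-\chi}q^\chi,\qquad
\int\lambda_{\omega^o+\omega'}\le\int(1-\chi)\lambda_\omega+\int\chi q+\frac5n.
\]
Therefore
\[
\cL_{1-\chi}(\lambda_\omega)\,\cL_\chi(q)\le e^5\,\cL(\lambda_{\omega^o+\omega'}).
\]
Integrate this over $\omega'\in\mathcal B$ with respect to $\rho^{\otimes K}$, and over the $\omega^o$ such that $\omega\in\cR$ with respect to $\Lambda$. Since $(j+K)!/j!\le(n+K)^K$ for $j\le n$, every $\Phi\ge0$ satisfies
\[
\int_{|\omega^o|\le n}\int\Phi(\omega^o+\omega')\,d\rho^{\otimes K}(\omega')\,d\Lambda(\omega^o)\le(n+K)^K\int\Phi\,d\Lambda.
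\]
We obtain
\begin{equation}\label{eq:outside}
\int\Ind_\cR(\omega)\,\cL_{1-\chi}(\lambda_\omega)\,d\Lambda(\omega^o)\le\frac{e^{CKL^2}}{\cL_\chi(q)}\int\cL(\lambda_{\tilde\omega})\,d\Lambda(\tilde\omega).
\end{equation}
If $\omega_i$ is light, then $CKL^2+|\rho|+1\le|\omega_i|/2+L^a$ for a suitable $a$. Now apply Lemma~\ref{lem:poisson} and write $\cL=\cL_\chi\cL_{1-\chi}$ in the numerator. Use \eqref{eq:inside}, integrate out $\omega^o$ by \eqref{eq:outside}, and bound $\rho$ by $\bar\rho_i$ on $\Theta_i$.
\end{proof}

\subsection{Tests and proof of Theorem~\ref{thm:local}}

We first show that, with high probability, for all $J\in\mathcal J$,
\begin{equation}\label{eq:hell}
\frac1{|J|}\int_J\big(\sqrt\lambda-\sqrt{f_0}\big)^2\lel\frac{\delta^2}t+\gamma.
\end{equation}
Let $J^+:=\{x:\dist(x,J)\le n^2\}$, and call $J$ \emph{active} if $nF_0(J^+)\ge L^2$.

Suppose that $J$ is not active and that the conclusions of Lemma~\ref{lem:regular} hold. The clusters with $\sigma_k>n$ or $W_k\cap J=\emptyset$ contribute at most $1/n$ to $\lambda$ on $J$. The others have $W_k\subset J^+$, so their total weight is at most $8LF_n(J^+)\lel1/n$. Thus $\int_J(\lambda+f_0)\lel1/n$, which gives \eqref{eq:hell}.

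A point belongs to $J^+$ for $O(Ln^{4d})$ cubes $J$, so there are $O(n^{4d+1})$ active cubes. For each of them, $J^+$ contains an observation with probability at least $1-e^{-L^2}$. By \eqref{eq:gn}, with high probability Proposition~\ref{pro:local} applies to all of them. Fix an active $J$ and an index $i\geq1$, and put
\[
\chi:=\chi_i,\qquad h^2(u,v):=\int\chi(\sqrt u-\sqrt v)^2,\qquad B:=L^a+n\int_{3J}\frac{(q-f_0)^2}q\lesssim n.
\]
The inequalities $y^\chi-1\le\chi(y-1)$ and $(1+z)^n\le e^{nz}$ give, for every nonrandom $u\ge0$,
\begin{equation}\label{eq:moments}
P_0^n\frac{\cL_\chi(f_0)}{\cL_\chi(q)}\le e^B,\qquad
P_0^n\frac{\cL_\chi(u)}{\cL_\chi(f_0)}\le1,\qquad
P_0^n\Big(\frac{\cL_\chi(u)}{\cL_\chi(f_0)}\Big)^{1/2}\le e^{-nh^2(u,f_0)/2}.
\end{equation}

The sieve consists of the configurations with at most $12B$ atoms, all in $[n^{-3},4]\times\Theta_i$. Write $u_\omega:=\lambda_\omega+1/n$. Rounding all the parameters to a grid of mesh $n^{-C}$ and adding a constant, we get a nonrandom set $\mathcal V$ of functions with $\log|\mathcal V|\lesssim BL$, such that every $\omega$ in the sieve has some $v\in\mathcal V$ with $u_\omega\le v\le u_\omega+2/n$. For this $v$ we have $\cL_\chi(u_\omega)\le e^2\cL_\chi(v)$ and $h^2(v,\lambda_\omega)\le3/n$. Outside the sieve,
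\[
\int_{|\omega|>12B}e^{|\omega|/2}\,d\bar\Lambda_i\le e^{-6B}e^{e|\bar\rho_i|}\le e^{-5B}.
\]
By \eqref{eq:moments}, Fubini's theorem and Markov's inequality, the following bounds hold with probability at least $1-3e^{-B}$:
\begin{gather*}
\frac{\cL_\chi(f_0)}{\cL_\chi(q)}\le e^{2B},\qquad
\int_{|\omega|>12B}e^{|\omega|/2}\frac{\cL_\chi(u_\omega)}{\cL_\chi(f_0)}\,d\bar\Lambda_i\le e^{-4B},\\
\frac{\cL_\chi(v)}{\cL_\chi(f_0)}\le|\mathcal V|^2e^{2B-nh^2(v,f_0)}\quad\text{for all }v\in\mathcal V.
\end{gather*}
Let $E$ be the set of light configurations in $\Theta_i$ with $nh^2(\lambda_\omega,f_0)>C_0BL$. If $C_0$ is large enough, Proposition~\ref{pro:local} then yields
\[
Q(\omega\in\cR,\ \omega_i\in E)\le e^{3B}\big(e^{-4B}+e^{CBL-C_0BL/2}\big)\le2e^{-B}.
\]
Since $B\ge L^3$, we may take a union bound over all $i$ and all active $J$. By \eqref{eq:pigeon}, with high probability every active $J$ has an index $i$ for which $nh^2(\lambda_{\omega_i},f_0)\le C_0BL$. As $h^2(\lambda,\lambda_{\omega_i})\le1/n$ and $\chi_i\ge1/2$ on $J$, this proves \eqref{eq:hell}.

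Since $\delta\le At$, \eqref{eq:hell} gives $|J|^{-1}\int_J\lambda\lel t+\gamma$. Lemma~\ref{lem:sup} then gives $\sup_J\lambda\lel t+\gamma$. Consequently
\[
\frac1{|J|}\int_J(\lambda-f_0)^2\lel(t+\gamma)\Big(\frac{\delta^2}t+\gamma\Big)\lesssim\delta^2+t\gamma+\gamma^2.
\]
Finally, by \eqref{eq:repr} and Lemma~\ref{lem:regular}(b), on $J$ we have $|f-\lambda|^2\lel(t+\gamma)^2/n+n^{-2}\lesssim t\gamma+\gamma^2$, because $t\le A$ and $\gamma\ge1/n$. This proves \eqref{eq:local}.\qed

\section{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor}}\label{sec:upper}

If $p>0$, then $\max_i|X_i|\le n^{2/p}$ with probability at least $1-M/n$, so \eqref{eq:g} implies \eqref{eq:gn} for some $b$. For the prior of Corollary~\ref{cor}, \eqref{eq:gn} always holds for some $b$. We can therefore use Theorem~\ref{thm:local} in both cases, and we treat all $p\ge0$ together.

We use the following consequence of the moment condition.
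\begin{equation}\label{eq:tail}
\parbox{0.85\textwidth}{For $t\lesssim1$, the dyadic cubes $I$ of a given side $\ell\le1$ such that $F_0(3I)\gtrsim t|I|$ have total volume $O(t^{-\tau})$.}
\end{equation}
Indeed, let $R:=t^{-1/(p+d)}$. The cubes for which $3I$ meets $\{|x|\le R\}$ have total volume $O(R^d)$, and the others have total volume $O(R^{-p}/t)$.

\subsection{Construction of the partition}

Put $t_n:=n^{-\beta/(\beta+d)}$ and $S_J:=\sup_{3J}f_0$. Start from the partition of $\R^d$ into dyadic cubes whose side is the largest power of two not exceeding $n^{-1/(2\beta+d)}$. These initial cubes satisfy $\gamma_J\asymp\ell_J^{2\beta}$ and $\gamma_J\le t_n$. Recursively split a cube $J$ into its $2^d$ children if
\[
S_J>t_n\vee\gamma_J\qquad\text{and}\qquad\Big(\ell_J^{2\beta}>S_J\gamma_J\ \text{ or }\ S_J>2\inf_{3J}f_0\Big).
\]
A cube that is split has $\gamma_J<M$. Hence the process stops and gives a partition $\mathcal J$ into cubes of side at least $n^{-2}$. We apply Theorem~\ref{thm:local} to it with $\eta=1/(2\beta+d)$. There are two kinds of cubes in $\mathcal J$.
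\begin{itemize}
\item If $S_J\le t_n\vee\gamma_J$, we take $q_J=t_J=t_n\vee\gamma_J$. The first bound in \eqref{eq:local} is then $O(t_J^2)$.
\item Otherwise $\ell_J^{2\beta}\le S_J\gamma_J\le S_J^2$ and $f_0\ge S_J/2$ on $3J$. We take $t_J=S_J/2$, and for $q_J$ a Taylor polynomial of $f_0$ plus $C\ell_J^\beta$. The first bound in \eqref{eq:local} is then $O(S_J\gamma_J)$.
\end{itemize}

Call $J\in\mathcal J$ \emph{low} if $S_J\vee\gamma_J\le t_n$, and let $\Omega$ be the union of the cubes which are not low. To such a cube $J$ associate its parent $I$, or $I=J$ if $J$ is initial. Then
\begin{equation}\label{eq:parent}
S_I>t_n\vee\gamma_I,\qquad\ell_I^\beta\lesssim S_I,\qquad\frac1{|J|}\int_J(f-f_0)^2\lel S_I\gamma_I.
\end{equation}
To see this, suppose first that $\gamma_J>t_n$. Then $J$ is not initial, so $I$ was split, and $\ell_J^\beta<(nt_n)^{-\beta/d}=t_n<S_I$. Both $\gamma_J^2$ and $S_J\gamma_J$ are $O(S_I\gamma_I)$. If instead $\gamma_J\le t_n<S_J$, then $J$ is of the second kind and $\ell_J^\beta\le S_J\le S_I$.

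Let $C_1$ be a large constant. Each associated cube $I$ satisfies one of
\begin{equation}\label{eq:types}
\text{(A)}\quad S_I\gamma_I\lesssim\ell_I^{2\beta},\qquad\qquad
\text{(B)}\quad S_I>2\inf_{3I}f_0\ \text{ and }\ S_I\ge C_1\ell_I^\beta.
\end{equation}
Indeed, (A) holds for the initial cubes, for those split by the first criterion, and for those with $S_I<C_1\ell_I^\beta$. By \eqref{eq:parent} and H\"older's inequality,
\begin{equation}\label{eq:sum}
\int_\Omega|f-f_0|^r\lel\sum_I|I|\,(S_I\gamma_I)^{r/2}.
\end{equation}
We group the cubes $I$ by their type, their side $\ell$, and the power of two $t$ such that $S_I\in(t/2,t]$. Here $t_n\le t\lesssim1$, and there are $O(L^2)$ groups. We show that each contributes $O(n^{-r\nu})$ to the sum. Write $\gamma=1/(n\ell^d)$.

\subsection{Cubes of type (A)}

Take a subcube of $3I$ of side $c\ell$ containing a point where $f_0=S_I$. Since $\ell^\beta\lesssim t$, on this subcube $f_0$ is within $Cc^\beta t$ of a polynomial. For $c$ small, the equivalence of norms gives $F_0(3I)\gtrsim t|I|$. By \eqref{eq:tail}, the group has volume $O(t^{-\tau})$.

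Condition (A), together with $\ell^d=(t/n)/(t\gamma)$, gives $t\gamma\lesssim(t/n)^{2\beta/(2\beta+d)}$. The contribution of the group is therefore at most a multiple of $t^{-\tau}(t/n)^{r\beta/(2\beta+d)}$. This is a power of $t$, with values $t_n^{r-\tau}$ at $t=t_n$ and $n^{-r\beta/(2\beta+d)}$ at $t=1$. Both are at most $n^{-r\nu}$.

\subsection{Cubes of type (B)}

These cubes are close to points where $f_0$ nearly vanishes. Choose $x,y\in3I$ with $f_0(x)=S_I$ and $f_0(y)<S_I/2$. The point $4y-3x$ lies in $21I$, and since $f_0\ge0$,
\[
f_0(4y-3x)-4f_0(y)+3f_0(x)>S_I\ge C_1\ell^\beta.
\]
The left side vanishes for affine functions. If $\beta\le2$ it is thus $O(\ell^\beta)$, and for $C_1$ large there is no cube of type (B).

Let $\beta>2$. Write $|D^2u|:=\max_e|\partial_e^2u|$, where $e$ runs over the unit vectors $e_j$ and $(e_j+e_k)/\sqrt2$, $j\neq k$. The last display gives $\sup_{21I}|D^2f_0|\gtrsim t/\ell^2$. On $21I$, the Hessian of $f_0$ is within $C\ell^{\beta-2}\le Ct/(C_1\ell^2)$ of that of a Taylor polynomial. For $C_1$ large, the equivalence of norms shows that a fixed fraction of $3I$ lies in
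\[
V:=\{x:\ f_0(x)\le t,\ |D^2f_0(x)|\ge\zeta\},\qquad\zeta:=ct/\ell^2.
\]
So the group has volume $O(|V|)$, and $\zeta\lesssim1$ if the group is not empty.

To bound $|V|$, partition $\R^d$ into dyadic cubes $D$ whose side $\varrho\le1$ is a small multiple of $\zeta^{1/(\beta-2)}$. Let $\bar q$ be the Taylor polynomial of $f_0$ at the centre of $D$. On $D$ we have $|D^2(f_0-\bar q)|\le\epsilon\zeta$ and $|f_0-\bar q|\le\epsilon\zeta\varrho^2$, where the constant $\epsilon\le1/4$ is as small as we wish.

On a line of direction $e$, the set $D\cap\{|\partial_e^2\bar q|\ge3\zeta/4\}$ consists of $O(1)$ intervals. On each of them $\partial_e^2f_0$ has constant sign and modulus at least $\zeta/2$, so $0\le f_0\le t$ holds on a set of length $O(\sqrt{t/\zeta})=O(\ell)$. Integrating over the lines and summing over $e$ gives $|V\cap D|\lesssim(\ell/\varrho)|D|$.

If $D$ meets $V$, then $|D^2\bar q|\ge3\zeta/4$ somewhere in $D$, so $\int_D|\bar q|\gtrsim\zeta\varrho^2|D|$. For $\epsilon$ small this gives $F_0(D)\gtrsim\zeta\varrho^2|D|\asymp\varrho^\beta|D|$. By \eqref{eq:tail},
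\[
|V|\lesssim(\ell/\varrho)\,\varrho^{-\beta\tau}.
\]

Put $z:=\ell/\varrho$ and $Y:=n\varrho^{\beta+d}$, so that $t\asymp\varrho^\beta z^2$ and $\gamma=\varrho^\beta/(Yz^d)$. The conditions $\gamma<t$ and $\ell^\beta\lesssim t$ become $Y^{-1/(d+2)}\lesssim z\lesssim1$. In particular $Y\gtrsim1$, so $n^{-1/(\beta+d)}\lesssim\varrho\le1$. The contribution of the group is at most a multiple of
\[
\varrho^{\beta(r-\tau)}\,Y^{-r/2}z^{1+r-dr/2}\lesssim\varrho^{\beta(r-\tau)}\big(Y^{-r/2}+Y^{-(2r+1)/(d+2)}\big).
\]
Each term on the right is a power of $\varrho$. At $\varrho=n^{-1/(\beta+d)}$ both equal $t_n^{r-\tau}$, and at $\varrho=1$ they equal $n^{-r/2}$ and $n^{-(2r+1)/(d+2)}$. All these values are at most $n^{-r\nu}$.

\subsection{The low cubes}

Write $\nu=\nu(r)$. We have shown that $\int_\Omega|f-f_0|^r\lel n^{-r\nu(r)}$ for every $r\in[1,2]$. On $\Omega^c$ we have $f_0\le t_n$, and $f\lel t_n$ by the second bound in \eqref{eq:local}. With $R=t_n^{-1/(p+d)}$,
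\[
F_0(\Omega^c)\lesssim t_nR^d+R^{-p}\lesssim t_n^{1-\tau}\le n^{-\nu(1)}.
\]
Since $F$ and $F_0$ are probability measures, $F(\Omega^c)\le F_0(\Omega^c)+\int_\Omega|f-f_0|\lel n^{-\nu(1)}$. Therefore
\[
\int_{\Omega^c}|f-f_0|^r\lel t_n^{r-1}n^{-\nu(1)}\le n^{-r\nu(r)}.
\]
For the last inequality, either $n^{-\nu(1)}=t_n^{1-\tau}$, and the product is $t_n^{r-\tau}$; or $\nu(1)$ equals $\beta/(2\beta+d)$ or $3/(d+2)$, and then $n^{-\nu(1)}$ and $t_n$ are both at most $n^{-\nu(r)}$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{The minimax bound}

The construction is the usual one; compare \citet{JL} and \citet{GL}. Let $\psi\ne0$ be smooth, supported in $(0,1)^d$, with integral zero. Take either
\[
h=n^{-1/(2\beta+d)},\ R=1,\qquad\text{or}\qquad h=n^{-1/(\beta+d)},\ R=h^{-\beta/(p+d)}.
\]
Let $\epsilon:=R^{-p}/2$, and let $x_k+(0,h)^d$ be $\lfloor R/h\rfloor^d$ disjoint cubes in $[0,R]^d$. For signs $\xi_k=\pm1$ put
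\[
f_\xi:=(1-\epsilon)\varphi_1+\epsilon\varphi_R+ch^\beta\sum_k\xi_k\,\psi\big((\cdot-x_k)/h\big).
\]
On $[0,R]^d$ we have $\epsilon\varphi_R\gtrsim R^{-p-d}\ge h^\beta$. So $f_\xi\in\cH(\beta,p,M)$ for $c$ small and $M$ large. Changing one sign moves $f_\xi$ by $O(c^2h^{2\beta+d}R^{p+d})=O(c^2/n)$ in squared Hellinger distance. By Assouad's lemma \citep[Theorem~2.12]{Tsybakov}, for every estimator of $\xi$ there is a $\xi$ at which the expected fraction of wrong signs is bounded below. This fraction then exceeds a positive constant with probability bounded below. Estimating $\xi_k$ by the sign that best fits $\hat f$ on the $k$th cube, we get $\|\hat f-f_\xi\|_r\gtrsim h^\beta R^{d/r}$ with such a probability. The two choices of $(h,R)$ give the two terms of $\nu_*$.

\subsection{Case of a density vanishing on a hyperplane}

A location mixture is, given $\sigma$, a location-scale mixture with base measure $G_\mu\times\delta_\sigma$. It thus suffices to give an argument for \eqref{eq:locscale} which is uniform in $H$ and in the data. We use the representation \eqref{eq:repr}. Put $h:=n^{-1/(d+2)}L^{-4}$ and
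\[
U:=[-h,h]\times[0,1]^{d-1},\qquad U':=U+Lhe_1,\qquad V:=[-4L^3h,4L^3h]\times[-1,2]^{d-1}.
\]
As $d\ge2$, $nh^3$ grows at least like a power of $n$. With high probability $1/2\le T\le2$ and $\Gamma(\Theta)\le L/n=o(h^3)$. Assume this, and suppose that
\begin{equation}\label{eq:good}
\int_V|f-f_0|\le h^3/10.
\end{equation}
Then $F(U)\lesssim h^3$ and $F(U')\gtrsim L^2h^3$. By \eqref{eq:shift}, the clusters with $\sigma_k\ge L^2h$ give mass $O(h^3)$ to $U'$. Let $\mathcal K$ be the set of clusters with $\sigma_k<L^2h$ and $W_k\cap U'\ne\emptyset$. The remaining clusters give negligible mass to $U'$, so
\begin{equation}\label{eq:narrow}
w_{\mathcal K}:=\sum_{k\in\mathcal K}w_k\gtrsim L^2h^3.
\end{equation}

Given the clusters and their parameters, $w_{\mathcal K}$ is a Gamma variable with shape $n_{\mathcal K}:=\sum_{k\in\mathcal K}n_k$ and rate $n$. If $n_{\mathcal K}\le nh^3$, then \eqref{eq:narrow} has probability $O(L^{-2})$ by Markov's inequality. If $n_{\mathcal K}>nh^3$, then $w_{\mathcal K}\ge0.9\,n_{\mathcal K}/n$ with probability tending to one. In that case the set $W:=\bigcup_{k\in\mathcal K}W_k\subset V$ satisfies
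\[
F(W)\ge\frac{n_{\mathcal K}}{3n},\qquad F_0(W)\lesssim n_{\mathcal K}(L^3h)^{d+2}=o\Big(\frac{n_{\mathcal K}}n\Big),
\]
which contradicts \eqref{eq:good}. So \eqref{eq:good} fails with high probability. By H\"older's inequality, $\|f-f_0\|_r\gtrsim h^3|V|^{1/r-1}\gtrsim h^{2+1/r}L^{-3/2}$, which proves (ii).

\subsection{Case of the location mixture}

Let $\mathbf P$ be the joint law of $(\sigma,P,\mu_1,\dots,\mu_n,\X)$ in the Bayesian model, where now $\mu_i\sim P$ and $X_i\sim\varphi_\sigma(\cdot-\mu_i)$. Let $m_n$ be the marginal density of $\X$ under $\mathbf P$. Suppose that, for some $B\to\infty$,
\begin{equation}\label{eq:evidence}
m_n(\X)\ge e^{-B}\prod_if_0(X_i)\quad\text{with high probability.}
\end{equation}
By Fubini's theorem, every event $E$ with $\mathbf P(E)\le e^{-2B}$ then satisfies $P_0^n\,\mathbf P(E\mid\X)\to0$. This is the standard route to posterior lower bounds \citep{Castillo08}; we apply it to events that also involve the data and the $\mu_i$.

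Under $\mathbf P$, the number of distinct $\mu_i$ is a sum of independent Bernoulli variables with mean $O(L)$. So is the number of $i$ with $|X_i-\mu_i|>L\sigma$. Each exceeds $3B$ with probability at most $e^{CL-3B}$. If $B/L\to\infty$, it follows that with high probability under the posterior
\begin{equation}\label{eq:latent}
\text{there are at most $3B$ distinct $\mu_i$, and $|X_i-\mu_i|\le L\sigma$ for all but $3B$ indices $i$.}
\end{equation}

\subsubsection{Lower bound on the marginal likelihood}

\begin{lemma}\label{lem:evidence}
Let $f_0\in\cH(\beta,p,M)$ with $p>0$. Let $\bar f\ge f_0/2$ be a density with $\bar f\approx u:=\sum_{k\le K}c_k\varphi_s(\cdot-y_k)$, where $c_k\geq0$, $s\le1$, and $K$, $1/s$ and the $|y_k|$ are bounded by a power of $n$. Then \eqref{eq:evidence} holds for every
\[
B\ge C\Big(KL+s^{-d}+n\int\frac{(f_0-\bar f)^2}{\bar f}\Big).
\]
\end{lemma}

\begin{proof}
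We may assume that $\sum_kc_k=1$ and $\max_i|X_i|\le n^{2/p}$. For $C$ large, we can choose disjoint cubes $V_k$ of side $n^{-C}$ so close to the $y_k$ that $\varphi_\sigma(X_i-\mu)\ge(1-1/n)\varphi_s(X_i-y_k)$ for all $i$, all $\mu\in V_k$ and all $\sigma\in[s,s(1+n^{-C})]$. Let $z\in\{1,\dots,K\}^n$ take the value $k$ exactly $n_k$ times. With rising factorials, \eqref{eq:g} gives
\[
\mathbf P(\mu_i\in V_{z_i}\ \forall i)=\frac{\prod_k(\alpha G_\mu(V_k))_{(n_k)}}{(\alpha)_{(n)}}\ge n^{-CK}\frac{\prod_kn_k!}{n!}\ge n^{-CK}\prod_kc_k^{n_k}.
\]
The last step holds because multinomial probabilities are at most one. Summing over $z$ and using \eqref{eq:Gsigma}, we get $m_n(\X)\ge e^{-C(KL+s^{-d})}\prod_iu(X_i)$.

The set $\{u<(1-1/n)\bar f\}$ has $F_0$-measure at most $2n\|u-\bar f\|_1$, so with high probability it contains no observation. Finally $P_0^n\prod_i(f_0/\bar f)(X_i)\le\exp\{n\int(f_0-\bar f)^2/\bar f\}$, and Markov's inequality concludes.
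\end{proof}

\subsubsection{A rough region of low density}

Define $s$ by $s^{\beta+d}=L^{3d+2}/n$. Let $\mathcal Y:=Ls\Z^d\cap[L,L+1]^d$ and
\[
f_0:=(1-\epsilon)\varphi_1+s^{\beta+d}\sum_{y\in\mathcal Y}\varphi_s(\cdot-y),\qquad\epsilon:=s^{\beta+d}\,\#\mathcal Y\asymp s^\beta L^{-d}.
\]
The derivatives of order $j$ of the second term are $O(s^{\beta-j})$, so $f_0\in\cH(\beta,p,M)$ for $M$ large. By Lemma~\ref{lem:refine}, Lemma~\ref{lem:evidence} applies with $\bar f=f_0$ and $B\asymp L^{2d+1}s^{-d}$. Note that $n\epsilon\asymp LB$ and $B=o(n)$.

Let $U:=\{x:\dist(x,\mathcal Y)\le s\}$ and $U':=U+(Ls/2)e_1$. Then $F_0(U)\ge2c\epsilon$, while $F_0(U')$ is negligible. So with high probability $F_n(U)\ge c\epsilon$ and $F_n(U')=0$.

Consider this event under a location mixture $f$ with $\sigma\ge L^2s$. If $F(U)\le c\epsilon/8$, its probability is at most $e^{-c'n\epsilon}$ by Chernoff's bound. Otherwise $F(U')\gtrsim\epsilon$ by \eqref{eq:shift}, and the same bound holds because $F_n(U')=0$. Since $e^{-c'n\epsilon}\le e^{-2B}$, under the posterior $\sigma<L^2s$ with high probability.

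We now show that such a small scale makes the posterior fluctuate in the bulk. Take $\lfloor1/\ell\rfloor^d$ disjoint cubes $J\subset[0,1]^d$ of side $\ell:=6L^3s$. With high probability each $\frac13J$ contains at least $cn\ell^d$ observations. By \eqref{eq:latent} and $B=o(n)$, for at least half of the cubes $\frac23J$ then contains $\mu_i$ for at least $cn\ell^d/2$ indices $i$. Call these cubes good.

Condition on $\sigma$ and on the $\mu_i$, so that $P\sim\mathrm{DP}(\alpha G_\mu+\sum_i\delta_{\mu_i})$. For a good $J$, the variable $Z:=P(\frac23J)$ has a Beta distribution with both parameters at least a multiple of $n\ell^d$. Its density is log-concave, hence bounded by the inverse of its standard deviation, which is $O((n/\ell^d)^{1/2})$. Decomposing $P$ over $\frac23J$ and its complement gives $F(J)=Za_1+(1-Z)a_2$, where $(a_1,a_2)$ is independent of $Z$ and $a_1\ge2/3$. If $a_2>1/3$, then $F(J)-F_0(J)\ge1/4$. Otherwise $F(J)$ is an affine function of $Z$ with slope at least $1/3$. In both cases
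\[
|F(J)-F_0(J)|\ge(\ell^d/n)^{1/2}/L
\]
with probability $1-O(1/L)$. By Markov's inequality, with high probability this holds for half of the good cubes. Therefore
\[
\|f-f_0\|_r\ge\int_{[0,1]^d}|f-f_0|\gtrsim(n\ell^d)^{-1/2}/L\ge n^{-\beta/(2\beta+2d)}L^{-C}.
\]

\subsubsection{A heavy tail}

Define $h$ and $R$ by
\[
\epsilon:=R^{-p}=L^3h^{2\beta},\qquad nh^{2\beta}=\Big(\frac R{L^4h}\Big)^d.
\]
Then $h^\beta$ equals $n^{-\beta/(2\beta+d+2\beta d/p)}$ up to a power of $L$. Let $\psi\ne0$ be smooth, even and supported in $[-1,1]^d$. Put $\psi_h(x):=\psi(x)\sin(x_1/h)$ and
\[
\bar f:=(1-\epsilon)\varphi_1+\epsilon\varphi_R,\qquad f_0:=\bar f+h^\beta\psi_h.
\]
For $M$ large, $f_0\in\cH(\beta,p,M)$. We apply Lemma~\ref{lem:refine} with $s=L^7h$, and then Lemma~\ref{lem:evidence} with $K\lesssim(L^2R/s)^d$. This gives \eqref{eq:evidence} with $B\asymp nh^{2\beta}$, so that $n\epsilon\asymp L^3B$.

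On $[R,2R]^d$ we have $f_0\asymp\epsilon R^{-d}$, so with high probability this box contains at least $cn\epsilon$ observations. By \eqref{eq:latent}, all but $3B$ of them are covered by $3B$ cubes of side $2L\sigma$. Lemma~\ref{lem:regular}(a), which concerns the data only, gives
\[
n\epsilon\lesssim B+BL\big(n\epsilon(L\sigma/R)^d+1\big).
\]
Hence $(L\sigma/R)^d\gtrsim1/(BL)$, and $\sigma\gtrsim L^2h$.

For such $\sigma$, the Fourier transforms of $f$ and $\bar f$ are bounded by one and are negligible on $\{|\xi|\ge1/(2h)\}$. The Fourier transform of $\psi_h$ has bounded $L^1$ norm, and negligible $L^1$ norm on the complement of that set. So $\int(f-\bar f)\psi_h$ is negligible, and
\[
\|f-f_0\|_r\gtrsim\Big|\int(f-f_0)\psi_h\Big|\gtrsim h^\beta.
\]
Choosing whichever of the two constructions gives the smaller exponent proves (iii).\qed

\appendix

\section{Proofs of Lemmas~\ref{lem:refine} and \ref{lem:mult}}\label{app:kernels}

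\subsection{Proof of Lemma~\ref{lem:refine}}

We use Poisson summation, as do \citet{HR} and \citet{NR}. Let $\sigma_1^2:=\sigma^2-s^2$ and $c_y:=(s/L)^d\varphi_{\sigma_1}(y-\mu)$ for $y\in(s/L)\Z^d$. For fixed $x$, the function $y\mapsto\varphi_s(x-y)\varphi_{\sigma_1}(y-\mu)$ equals $\varphi_\sigma(x-\mu)$ times an isotropic normal density of variance $s^2\sigma_1^2/\sigma^2\ge3s^2/4$. By the Poisson summation formula, the Riemann sum of this density on the lattice is $1+O(e^{-L^2})$. Thus
\[
\sum_yc_y\varphi_s(x-y)=\big(1+O(e^{-L^2})\big)\varphi_\sigma(x-\mu),
\]
uniformly in $x$. The coefficients with $|y-\mu|>L\sigma$ have sum $O(e^{-L^2/3})$, and we discard them.\qed

\subsection{Proof of Lemma~\ref{lem:mult}}

Put $\sigma_1^2:=s^2+\sigma^2$, $\sigma_2:=s\sigma/\sigma_1$ and $\mu_z:=\mu+\sigma^2(z-\mu)/\sigma_1^2$. The formula for a product of normal densities gives
\[
(\varphi_s*\Ind_D)(x)\,\varphi_\sigma(x-\mu)=\int_D\varphi_{\sigma_1}(z-\mu)\,\varphi_{\sigma_2}(x-\mu_z)\,dz.
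\]
The part $|z-\mu|>L\sigma_1$ of the integral is negligible, and on the rest $|\mu_z-\mu|\le L\sigma$. Since $\sigma/\sqrt5\le\sigma_2\le\sigma$, Lemma~\ref{lem:refine} applies to each $\varphi_{(\mu_z,\sigma_2)}$ with the scale $\sigma/5$. There are $O(L^{2d})$ lattice kernels of this scale centred within $2L\sigma$ of $\mu$.\qed

\section{Proofs of Lemmas~\ref{lem:regular}, \ref{lem:sup} and \ref{lem:poisson}}\label{app:post}

\subsection{Proof of Lemma~\ref{lem:regular}}

(a) Shrinking $W$, we may assume that it is the smallest box containing some set of at most $2d$ observations. Given these observations, the number of the others in $W$ is binomial with mean at most $nF_0(W)$. It is at least $k$ with probability at most $(enF_0(W)/k)^k$. For $k=\lceil C(nF_0(W)+1)L/\log L\rceil$ this is at most $n^{-C/2}$. A union bound over the $n^{2d}$ choices concludes.

(b) Given the clusters, $w_k<n^{-3}$ has probability at most $n^{-2}$, and $w_k>4Ln_k/n$ has probability at most $2^{n_k}e^{-2Ln_k}\le2n^{-2}$. There are at most $n$ clusters. The variable $T$ is Gamma with shape $n+\alpha$ and rate $n$, and $\int\sigma^{-d}d\Gamma$ has mean $O(1/n)$. Apply the inequalities of Chebyshev and Markov.

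(c) and (d) Condition on the partition and on the centres, and let $D_k:=\sum_{i\in\mathcal S_k}\|X_i-\mu_k\|^2$, with the Euclidean norm. By \eqref{eq:urn}, $\log\sigma_k$ has a density $e^{-\Psi}$ with
\[
\Psi'(u)=\frac{u-u_*}{v_*}+dn_k-D_ke^{-2u}.
\]
This function is an increasing bijection of $\R$. Let $x,y>0$ and define $u_0$ by $\Psi'(u_0)=-x$. Then $e^{-\Psi(u-y)}\le e^{-xy}e^{-\Psi(u)}$ for $u\le u_0$, so $\log\sigma_k\le u_0-y$ has probability at most $e^{-xy}$. In other words,
\[
\Psi'(\log\sigma_k+y)>-x\quad\text{with probability at least }1-e^{-xy}.
\]
We use this for all $k$, with two choices for which $xy=2L$.

With $(x,y)=(2L,1)$ we get $D_k\lesssim\sigma_k^2(n_k+L)$ whenever $\sigma_k\le n$. The number of observations of the cluster outside $W_k$ is at most $D_k/(L\sigma_k)^2\le n_k/2$. This is (c).

With $x=y=\sqrt{2L}$ we get $n_k\gtrsim L$ whenever $\sigma_k\le n^{-\eta}$. By (c), $nF_n(W_k)\gtrsim L$, and by (a) this forces $nF_0(W_k)\ge1$. Then $nA(2L\sigma_k)^d\ge1$, which implies $\sigma_k\ge n^{-2}$.\qed

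\subsection{Proof of Lemma~\ref{lem:sup}}

Fix $x\in J$. The clusters with $x\notin W_k$ make a negligible contribution to $\lambda(x)$. Consider those with $x\in W_k$ and $\sigma_k\ge\ell_J/(4L)$. Averaging \eqref{eq:shift} over a subcube of $J$ of side $\ell_J/(4L^2)$ containing $x$ shows that they contribute $O(L^{2d}|J|^{-1}\int_J\lambda)$.

Divide the remaining clusters into $O(L)$ groups, according to the value $s=2^{-j}\ell_J/(4L)$, $j\ge0$, for which $\sigma_k\in(s/2,s]$. In a given group, all the $W_k$ lie in $W:=\{y:|y-x|\le2Ls\}\subset3J$. If the group is not empty, then $nF_0(W)\ge1$ by (d). By (b), (c) and (a), its contribution is at most a multiple of
\[
\frac{L}{ns^d}\sum_kn_k\le\frac{2L\,F_n(W)}{s^d}\lesssim\frac{L^2F_0(W)}{s^d}\lesssim L^{d+2}\sup_{3J}f_0.
\]
Summing over the groups proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:poisson}}

We have $\int_0^\infty w^{n_k-1}e^{-nw}dw=(n_k-1)!\,n^{-n_k}$ and $\sum_kn_k=n$. Hence the joint posterior law of the partition and of the atoms $(w_k,\theta_k)$ is
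\[
\frac1{Z_n}\prod_k\Big\{\alpha w_k^{-1}e^{-nw_k}\,dw_k\,H(d\theta_k)\prod_{i\in\mathcal S_k}w_k\varphi_{\theta_k}(X_i)\Big\},
\]
where $Z_n$ is the normalizing constant. Expand the product $\prod_i\lambda_\omega(X_i)$ in $\cL(\lambda_\omega)$ as a sum over the allocations of the observations to the atoms of $\omega$. For $E\subset\cR$, the allocations that use every atom contribute exactly $Z_nQ(E)$ to $\int_E\cL\,d\Lambda$. Thus $Z_nQ(E)\le\int_E\cL\,d\Lambda$.

In the integral over all configurations, separate the atoms that are used from those that are not. The latter integrate to a factor $\exp(\int e^{-nw}d\rho)\le e^{|\rho|}$. The former give the integral defining $Z_n$, restricted to weights in $[n^{-3},4]$. Hence $\int\cL\,d\Lambda\le e^{|\rho|}Z_n$.\qed

\end{document}
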